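\documentclass[12pt, a4paper, reqno, oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[The solvability threshold for direct powers]{The solvability threshold for spectra\\ of direct powers of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The set of element orders of a finite group is called its spectrum. Suppose that the spectrum of $G$ contains every product of $k$ distinct primes from a set $\sigma$ and no product of $k+1$ of them. We prove that $G$ is nonsolvable if $|\sigma|\geqslant 2k+1$, and that every set of $2k-1$ primes arises in this way from a metabelian group. We also give a general method for realizing a prescribed set of integers as the spectrum of a metabelian group. These results determine asymptotically which direct powers of simple groups have the spectrum of a solvable group. Let $t$ be the independence number of the prime graph of a nonabelian simple group $L$. Then no solvable group has the spectrum of $L^k$ for $k<t/2$, while a metabelian group has it for $k\geqslant t/2+O(t/\log t)$.
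\end{abstract}

\maketitle

\section*{Introduction}

All groups in this paper are finite. We write $\pi(G)$ for the set of primes dividing $|G|$ and $\omega(G)$ for the \emph{spectrum} of $G$, that is, the set of orders of its elements. Two groups with equal spectra are \emph{isospectral}. The problem of recognizing simple groups by their spectra has recently been solved \cite{GSV} (see \cite{Survey} for its history), and attention has turned to the direct powers $L^k$ of a nonabelian simple group $L$.

The first question about $L^k$ is whether a solvable group can have the same spectrum. For $k=1$, this happens only when $L$ is $L_3(3)$, $U_3(3)$, or $S_4(3)$ \cite[Theorem~3.3]{Survey}, and the main tool is Higman's theorem \cite{Hig}. For $k=2$, Wang, Vasil'ev, Grechkoseeva, and Zhurtov \cite{WVGZ}, improving a result of Gorshkov and Maslova \cite{GM}, found a criterion of nonsolvability and used it to recognize the squares of Suzuki groups. We prove a criterion of this kind for every $k$ and show that its bound is optimal to within one.

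\begin{theorem}\label{th:criterion}
Let $G$ be a group, $k$ a positive integer, and $\sigma\subseteq\pi(G)$. Assume that
\begin{enumerate}
\item[(1)] every product of $k$ distinct primes from $\sigma$ lies in $\omega(G)$;
\item[(2)] no product of $k+1$ distinct primes from $\sigma$ lies in $\omega(G)$.
\end{enumerate}
If $|\sigma|\geqslant 2k+1$, then $G$ is nonsolvable.
\end{theorem}

\begin{theorem}\label{th:sharp}
Let $k$ be a positive integer and $\sigma$ an arbitrary set of $2k-1$ primes. Then there is a metabelian group whose spectrum consists precisely of the products of at most $k$ distinct primes from $\sigma$.
\end{theorem}

\begin{rem}
For $k\geqslant3$, nonsolvability has so far been derived from Condition~2 alone, as in \cite{YGSV}. Let $\rho(k)$ be the largest value of $|\pi(G)|$ over solvable groups $G$ in which each element order has at most $k$ prime divisors. Then Condition~2 implies nonsolvability when $|\sigma|>\rho(k)$. Zhang \cite{Zha} bounded $\rho(k)$ quadratically, and Keller \cite{Kel95} proved that $\rho(k)\leqslant(4+o(1))k$. Jabara and Keller \cite{JK} refined this bound and showed that $\rho(k)\geqslant 3k$ for $k\geqslant4$. Thus no estimate of $\rho(k)$ can yield Theorem~\ref{th:criterion}.
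\end{rem}

\begin{rem}\label{r:boundary}
The two theorems leave only the value $|\sigma|=2k$. For $k=1$ it is attained by the symmetric group of degree $3$, and Theorem~\ref{th:criterion} is Higman's result. For $k=2$, solvable groups with $|\sigma|=4$ are excluded by \cite[Theorem~1]{WVGZ}, which we do not reprove. For $k\geqslant3$, we exclude groups of Fitting height at most $2$ (Lemma~\ref{l:boundary}), but we have not been able to settle this value for all solvable groups.
\end{rem}

Distinct primes $p,q\in\pi(L)$ are adjacent in the \emph{prime graph} of $L$ if $pq\in\omega(L)$. Let $t(L)$ be the largest size of a set of pairwise nonadjacent primes. Our main result locates the point at which the spectrum of $L^k$ stops detecting nonsolvability.

\begin{theorem}\label{th:powers}
There is an absolute constant $C$ such that the following hold for every nonabelian simple group $L$, where $t=t(L)$.
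\begin{enumerate}
\item[(1)] If $k<t/2$, then every group isospectral to $L^k$ is nonsolvable.
\item[(2)] If $k\geqslant t/2+Ct/\log t$, then $L^k$ is isospectral to a metabelian group.
\end{enumerate}
Moreover, for every sufficiently large $k$, there are infinitely many simple groups $L$ such that $t(L)=2k-1$, the power $L^k$ is isospectral to a metabelian group, and no smaller power of $L$ is isospectral to a solvable group.
\end{theorem}

\begin{rem}
The bounds on $\rho(k)$ quoted above give nonsolvability for $k<(1/4-o(1))t$. At the other end, $L^k$ becomes isospectral to a cyclic group only at $k=(1+o(1))t$. Theorem~\ref{th:powers} closes this gap asymptotically. In the range of Item~2, there are infinitely many groups isospectral to $L^k$ by the criterion of Mazurov and Shi \cite{MS}. For example, this holds for $L_n(2)^k$ once $k\geqslant(1/4+o(1))n$, whereas \cite[Remark~1]{YGSV} requires $k>n/2$. For squares, solvable groups isospectral to $L_2(q)\times L_2(q)$ were found in \cite{LMVW}.
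\end{rem}

Item~2 is derived from a realization theorem that does not refer to simple groups. Roughly speaking, once a set of integers contains a few suitably large members, the rest of it can be prescribed at will.

\begin{theorem}\label{th:real}
Let $\omega$ be a finite nonempty set of positive integers closed under taking divisors, and let $N$ be the number of its members that are maximal under divisibility. Suppose that the least common multiple of $\omega$ is $ab$, where $b=b_1\cdots b_m$, $m\geqslant1$, the numbers $a,b_1,\dots,b_m$ are pairwise coprime, and
\begin{enumerate}
\item[(1)] every prime divisor of $a$ is at least $m$;
\item[(2)] $ab_i\in\omega$ for $1\leqslant i\leqslant m$;
\item[(3)] $bd\in\omega$ for every divisor $d$ of $a$ such that the product of the distinct primes dividing $d$ is at most $(mN)^4$.
\end{enumerate}
Then $\omega$ is the spectrum of a metabelian group.
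\end{theorem}

If all prime divisors of $a$ exceed $(mN)^4$, then the hypotheses say only that $b$ and all $ab_i$ lie in $\omega$. This case has a consequence for the \emph{prime simplicial complex} of a group $G$, whose faces are the subsets of $\pi(G)$ with product in $\omega(G)$ (see \cite{Cam,LR}).

\begin{corollary}\label{c:complex}
Let $\Delta$ be a finite simplicial complex whose vertex set is a disjoint union $P\cup Q$ with $Q\neq\varnothing$. If $Q$ and all the sets $P\cup\{q\}$, $q\in Q$, are faces, then $\Delta$ is isomorphic to the prime simplicial complex of a metabelian group. In particular, at least $2^{\binom{n}{\lfloor n/2\rfloor}-n-2}$ complexes on a given set of $n\geqslant3$ vertices have this property.
\end{corollary}

By Kleitman's theorem \cite{Kle}, the logarithm of this lower bound is asymptotic to the logarithm of the number of all complexes on $n$ vertices. Prime graphs behave quite differently, since the complement of the prime graph of a solvable group must be triangle-free and $3$-colorable \cite{GKLNS}.

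The classification of finite simple groups is needed only to run through the groups $L$ in Item~2 of Theorem~\ref{th:powers}. Section~1 fixes the notation and states the results we quote. Section~2 contains the proof of the criterion, Section~3 the metabelian constructions, and Section~4 the proof of Theorem~\ref{th:powers}.

\section{Preliminaries}

For a positive integer $n$ and a prime $p$, let $(n)_p$ be the largest power of $p$ dividing $n$. For a group element $g$, let $\pi(g)$ be the set of primes dividing its order. The number of primes not exceeding $x$ is denoted by $\varpi(x)$. Implied constants in the $O$-notation are absolute unless stated otherwise.

The set of members of $\omega(G)$ that are maximal under divisibility is denoted by $\mu(G)$, and the exponent of $G$ by $\exp(G)$. Every prime power dividing $\exp(G)$ lies in $\omega(G)$. The set $\omega(G^k)$ consists of the least common multiples of $k$ members of $\omega(G)$.

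We use Hall's theorem freely: in a solvable group, Hall $\sigma$-subgroups exist, they are conjugate, and every $\sigma$-subgroup lies in one of them.

\begin{lemma}[{\cite[Lemma~4]{Maz}}]\label{l:maz}
Let $q,p_1,\dots,p_k$ be distinct primes. If a direct product of elementary abelian groups of orders $p_1^2,\dots,p_k^2$ acts on a nontrivial $q$-group, then the semidirect product has an element of order $qp_1\cdots p_k$.
\end{lemma}

In the next two lemmas, $L$ is one of the simple groups $L_n^\varepsilon(q)$, $S_{2n}(q)$, $O_{2n+1}(q)$, $O^{\pm}_{2n}(q)$, where $n\geqslant7$ and $q$ is a power of a prime $p$. Here $L_n^\varepsilon(q)$ is linear for $\varepsilon=1$ and unitary for $\varepsilon=-1$. By a \emph{binomial of size $i$} we mean the number $q^i-\varepsilon^i$ if $L=L_n^\varepsilon(q)$, and either of the numbers $q^i\pm1$ otherwise.

Buturlakin \cite{But08,But10} described $\omega(L)$ as the set of divisors of the members of an explicit list $\Lambda$ (see also the correction in \cite[Lemma~2.3]{Gr16}). We need only the following features of his lists.

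\begin{lemma}\label{l:list}
\begin{enumerate}
\item[(1)] Every member of $\Lambda$ has the form $p^j\lcm(x_1,\dots,x_s)/\delta$, where $j=O(\log n)$, $s\geqslant0$, the $x_i$ are binomials of total size at most $n$, and $\delta$ is a positive integer. For all but $O(n)$ members, $\delta=1$.
\item[(2)] Only $O(1)$ members of $\Lambda$ involve a binomial of size at least $n-1$.
\item[(3)] The least common multiple of one or two binomials of total size at most $n-2$ lies in $\omega(L)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Tables~2 and~3]{VV}}]\label{l:t}
If $L$ is linear or unitary, then $t(L)=n/2+O(1)$, and $t(L)=(n+1)/2$ for odd $n\geqslant13$. If $L$ is symplectic or orthogonal, then $t(L)=3n/4+O(1)$.
\end{lemma}

The tables in \cite{VV} also show that $t(L)\geqslant2$ for every nonabelian simple group $L$. The last lemma is a special case of \cite[Corollary~3]{But08}.

\begin{lemma}\label{l:linear}
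Let $n\geqslant7$, let $q$ be a prime with $q\equiv1\pmod n$, and let $L=L_n(q)$. Then $\omega(L)$ contains the numbers
$$
\frac{q^n-1}{n(q-1)},\qquad \frac{q^{n-1}-1}{n},\qquad q^i-1\ \ (i\leqslant n-2),\qquad q(q^i-1)\ \ (i\leqslant n-3).
$$
Every member of $\omega(L)$ divides one of the first two numbers or the number $q\cdot\lcm(q^j-1: 1\leqslant j\leqslant n-2)$. Furthermore, $|\mu(L)|$ is bounded in terms of $n$ alone.
\end{lemma}

\section{Proof of Theorem~\ref{th:criterion}}

The plan is to discard the prime of a minimal normal subgroup together with at most $k$ other primes. This step is modeled on the work of Zhang \cite{Zha} and Keller \cite{Kel94}, which gives $\rho(k+1)\leqslant\rho(k)+k+2$. When estimating $\rho(k)$, one may first pass to a minimal subgroup with the same prime divisors. That reduction need not preserve Condition~1, so we prove a statement valid in every solvable group.

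\begin{lemma}\label{l:fixed}
Let $H$ be a solvable group and $V$ a nonzero finite-dimensional $H$-module over an algebraically closed field. Then there is $h\in H$ such that a Hall $\pi(h)'$-subgroup of $H$ fixes a nonzero vector of $V$.
\end{lemma}

\begin{proof}
We use induction on $|H|$, the case $H=1$ being trivial. We may assume that $V$ is irreducible. If the kernel $K$ of the action is nontrivial, apply induction to $H/K$ and lift the resulting element to an element whose order has the same prime divisors. This suffices because Hall subgroups of $H$ map onto Hall subgroups of $H/K$. So assume that the action is faithful.

Let $A$ be a minimal normal subgroup of $H$. It is an abelian $p$-group for some prime $p$. The sum of the common eigenspaces of $A$ is a nonzero submodule, so $V$ is their direct sum, and $H$ permutes them. Let $U$ be one of them and $T$ its stabilizer.

Suppose that $T\neq H$. By induction, there are $h\in T$ and a Hall $\pi(h)'$-subgroup $T_0$ of $T$ fixing a nonzero vector $u\in U$. Let $H_0$ be a Hall $\pi(h)'$-subgroup of $H$ containing $T_0$. Then $H_0\cap T=T_0$. As $x$ runs over a right transversal of $T_0$ in $H_0$, the vectors $ux$ therefore lie in distinct eigenspaces. Their sum is nonzero and is fixed by $H_0$.

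Suppose that $T=H$. Then $V=U$, so $A$ acts by scalars and lies in the center of $H$. Let $Y$ be a Hall $p'$-subgroup of $H$. By induction, there are $y\in Y$ and a Hall $\pi(y)'$-subgroup $Y_0$ of $Y$ fixing a nonzero vector. Put $h=yz$, where $1\neq z\in A$. Then $\pi(h)=\pi(y)\cup\{p\}$, so $Y_0$ is a Hall $\pi(h)'$-subgroup of $H$.
\end{proof}

\begin{lemma}\label{l:extend}
Let $G$ be a nontrivial solvable group. Then there are $r\in\pi(G)$ and $a\in\omega(G)$ such that $br\in\omega(G)$ for every $b\in\omega(G)$ coprime to $ar$.
\end{lemma}

\begin{proof}
Let $V$ be a minimal normal subgroup of $G$. It is an elementary abelian $r$-group for some prime $r$. Let $H$ be a Hall $r'$-subgroup of $G$. Extending the field of scalars does not change the dimension of a space of fixed vectors. Hence Lemma~\ref{l:fixed} gives $h\in H$ and a Hall $\pi(h)'$-subgroup $Y$ of $H$ centralizing some $v\in V\setminus\{1\}$.

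Put $a=|h|$. Since $Y$ is a Hall $(\pi(h)\cup\{r\})'$-subgroup of $G$, every $b\in\omega(G)$ coprime to $ar$ is the order of some $y\in Y$. Then $yv$ has order $br$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
Assume that $G$ is solvable. A Hall $\sigma$-subgroup inherits both conditions, so we may assume that $\pi(G)=\sigma$. Take $r$ and $a$ as in Lemma~\ref{l:extend}. By Condition~2, the number $ar$ has at most $k+1$ prime divisors. Hence at least $k$ primes from $\sigma$ do not divide it. Let $b$ be the product of $k$ of them. Then $b\in\omega(G)$ by Condition~1, and so $br\in\omega(G)$. This contradicts Condition~2.
\end{proof}

We finish the section with the assertion announced in Remark~\ref{r:boundary}.

\begin{lemma}\label{l:boundary}
Let $k\geqslant2$ and $|\sigma|=2k$. Then no solvable group of Fitting height at most $2$ satisfies Conditions~1 and~2 of Theorem~\ref{th:criterion}.
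\end{lemma}

\begin{proof}
Let $G$ be such a group. We may assume that $\pi(G)=\sigma$. Let $F$ be its Fitting subgroup. Both $F$ and $G/F$ are nilpotent, so each has at most $k$ prime divisors by Condition~2. Hence $\pi(F)$ and $\pi(G/F)$ are disjoint sets of size $k$, and $F$ has a nilpotent complement $H$.

Suppose that a Sylow $p$-subgroup of $H$ has a unique subgroup $P$ of order $p$. Then all subgroups of order $p$ in $G$ are conjugate. It follows that $C_G(P)$ satisfies the hypotheses of Theorem~\ref{th:criterion} with $k-1$ and $\sigma\setminus\{p\}$ in place of $k$ and $\sigma$, which is impossible.

Thus $H$ contains an elementary abelian group of order $p^2$ for each $p\in\pi(H)$. Applying Lemma~\ref{l:maz} to a Sylow subgroup of $F$, we obtain an element order with $k+1$ prime divisors, a contradiction.
\end{proof}

\section{Metabelian groups with a prescribed spectrum}

All our examples are instances of one construction. The group $(\Z/a\Z)^2$ acts on a sum of modules, and the kernel of the action on each summand is a cyclic subgroup of order $a$ that we are free to choose. The spectrum then records how these kernels intersect.

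\begin{lemma}\label{l:constr}
Let $a$ be a positive integer and $I$ a finite nonempty set. For each $j\in I$, let $n_j$ be a positive integer coprime to $a$, and let $x_j$ be an integer. For a nonempty subset $J$ of $I$, put
$$
d(J)=\gcd(a,\ x_i-x_j: i,j\in J),\qquad \lambda(J)=d(J)\cdot\lcm(n_j: j\in J).
$$
Then there is a metabelian group whose spectrum is the set of divisors of the numbers $\lambda(J)$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive complex $a$th root of unity, and let $V_j$ be the additive group of the ring $\Z[\zeta]/n_j\Z[\zeta]$. Its exponent is $n_j$. Since $\prod_{i=1}^{a-1}(1-\zeta^i)=a$, multiplication by $\zeta^i\neq1$ fixes no nonzero element of $V_j$.

Let an element $(u,v)$ of $A=(\Z/a\Z)^2$ act on $V_j$ as multiplication by $\zeta^{u+x_jv}$. Put $V=\bigoplus_{j\in I}V_j$ and $G=V\rtimes A$. For $g=(u,v)$, we have
$$
C_V(g)=\bigoplus_{j\in J(g)}V_j,\qquad\text{where } J(g)=\{j\in I: u+x_jv\equiv0\!\!\pmod a\}.
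$$
Let $J\subseteq I$ and $j\in J$. The elements $g$ with $J\subseteq J(g)$ are the pairs $(-x_jv,v)$ such that $(x_i-x_j)v\equiv0\pmod a$ for all $i\in J$. They form a cyclic group of order $d(J)$. This group centralizes $\bigoplus_{i\in J}V_i$, so $\lambda(J)\in\omega(G)$.

Conversely, $|V|$ and $|A|$ are coprime, so every element of $G$ is conjugate to some $wg$ with $g\in A$ and $w\in C_V(g)$. If $J(g)\neq\varnothing$, then the order of $wg$ divides $\lambda(J(g))$. Otherwise it divides $a$, which divides $\lambda(\{j\})$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Let $q_1,\dots,q_k$ be the $k$ smallest primes in $\sigma$, and let $P$ consist of the remaining $k-1$ primes. Each $p\in P$ exceeds $k$, so the members of $X=\{1,\dots,k\}$ are distinct modulo $p$.

We apply Lemma~\ref{l:constr} with $a=\prod_{p\in P}p$. Let $I$ be the set of pairs $(i,f)$, where $i\in X$ and $f$ is a bijection from $P$ onto $X\setminus\{i\}$. Put $n_{i,f}=q_i$, and choose $x_{i,f}$ so that
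$$
x_{i,f}\equiv f(p)\pmod p\qquad\text{for all } p\in P.
$$

Let $\varnothing\neq J\subseteq I$. Let $T$ be the set of first coordinates of the pairs in $J$, and let $U$ be the set of $p\in P$ at which all bijections occurring in $J$ take the same value. Then
$$
\lambda(J)=\prod_{i\in T}q_i\cdot\prod_{p\in U}p.
$$
The common values at the points of $U$ are distinct and lie outside $T$. Hence $|T|+|U|\leqslant k$, and $\lambda(J)$ is a product of at most $k$ distinct primes.

Conversely, a $k$-element subset of $\sigma$ has the form $\{q_i:i\in T\}\cup U$, where $U\subseteq P$, $|U|=k-|T|$, and $T\neq\varnothing$. Fix a bijection $U\to X\setminus T$. For each $i\in T$, extend it to a bijection $f_i\colon P\to X\setminus\{i\}$. For $J=\{(i,f_i):i\in T\}$, the number $\lambda(J)$ is divisible by every prime of the given subset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:real}]
Let $w_0,\dots,w_{N-1}$ be the maximal members of $\omega$. We apply Lemma~\ref{l:constr} to the set $I$ of pairs $(l,i)$ with $0\leqslant l<N$ and $1\leqslant i\leqslant m$. Put $n_{l,i}=\gcd(w_l,b_i)$, and choose $x_{l,i}$ so that
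$$
x_{l,i}\equiv ml+(i-1)(w_l)_p \pmod{(a)_p}\qquad\text{for every prime $p$ dividing $a$.}
$$
If $i\neq i'$, then $i-i'$ is coprime to $a$ by Condition~1. Therefore,
\begin{equation}\label{eq:gcd}
\gcd(a,\,x_{l,i}-x_{l,i'})=\gcd(a,w_l).
\end{equation}
Let $J_l$ be the set of pairs with first coordinate $l$. By \eqref{eq:gcd}, the number $w_l$ divides $\lambda(J_l)$. So the spectrum of the constructed group includes $\omega$. It remains to check that $\lambda(J)\in\omega$ for every nonempty $J\subseteq I$.

If $J=\{(l,i)\}$, then $\lambda(J)$ divides $ab_i$, and Condition~2 applies. If $J\subseteq J_l$ and $|J|\geqslant2$, then $\lambda(J)$ divides $w_l$ by \eqref{eq:gcd}.

In the remaining case, $J$ contains pairs $(l,i)$ and $(l',i')$ with $l\neq l'$. Modulo a prime $p$ dividing $a$, the number $x_{l,i}$ is congruent to $ml$ or to $ml+i-1$, and similarly for $x_{l',i'}$. Hence every prime divisor of $d(J)$ divides one of the four integers
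$$
y-y',\qquad y\in\{ml,\ ml+i-1\},\quad y'\in\{ml',\ ml'+i'-1\}.
$$
These integers are nonzero and less than $mN$ in absolute value. So the product of the distinct primes dividing $d(J)$ is less than $(mN)^4$. Since $\lambda(J)$ divides $b\cdot d(J)$, Condition~3 gives $\lambda(J)\in\omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:complex}]
Let $m=|Q|$, and let $N$ be the number of maximal faces of $\Delta$. Label the vertices by distinct primes, using primes greater than $(mN)^4$ for $P$. Let $\omega$ be the set of products of labels over the faces of $\Delta$. Theorem~\ref{th:real} applies, with $a$ the product of the labels of $P$ and with $b_1,\dots,b_m$ the labels of $Q$.

For the count, put $k=\lceil n/2\rceil$ and fix a partition of the vertices with $|P|=k-1$. Then $|Q|$ is $k$ or $k+1$. Take as faces all sets of size less than $k$, all subsets of $Q$, and all sets $P\cup\{q\}$. This uses at most $n+2$ sets of size $k$, and any collection of the other sets of size $k$ can be added.
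\end{proof}

\section{Direct powers of simple groups}

In this section we prove Theorem~\ref{th:powers}. Item~1 holds for an arbitrary group $L$. Indeed, let $\sigma$ be a set of $t(L)$ pairwise nonadjacent primes. An element order of $L$ is divisible by at most one of them, so $L^k$ satisfies Conditions~1 and~2 of Theorem~\ref{th:criterion}. The inequality $k<t(L)/2$ means that $|\sigma|\geqslant2k+1$.

Turning to Item~2, denote by $c(L)$ the least number of element orders of $L$ whose least common multiple is $\exp(L)$. Clearly $t(L)\leqslant c(L)$, and $L^k$ is isospectral to a cyclic group exactly when $k\geqslant c(L)$. We say that a set $B$ of positive integers \emph{generates} $\mu(L)$ if every member of $\mu(L)$ is the least common multiple of a subset of $B$.

\begin{lemma}\label{l:half}
For every $\beta>0$ there is a constant $C_\beta$ with the following property. If $L$ is a group with $c=c(L)\geqslant2$ and $\mu(L)$ is generated by a set of size at most $\beta c$, then $L^k$ is isospectral to a metabelian group for all $k\geqslant c/2+C_\beta\, c/\log c$.
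\end{lemma}

\begin{proof}
If $c$ is bounded, a suitable constant forces $k\geqslant c$. So we may assume that $c$ is large enough to have
$$
m:=\lceil c/2\rceil+\varpi(c)\leqslant c.
$$
Write $\exp(L)=e_1\cdots e_c$ with pairwise coprime $e_i\in\omega(L)$. Let $e_i'$ be the largest divisor of $e_i$ all of whose prime divisors exceed $c$. Take as $b_1,\dots,b_m$ the numbers $e_i'$ with $i\leqslant\lceil c/2\rceil$ together with the numbers $(\exp(L))_r$ for the primes $r\leqslant c$. Some of them may equal $1$. Let $a$ be the product of the remaining $\lfloor c/2\rfloor$ numbers $e_i'$. Then $\exp(L)=ab$ with $b=b_1\cdots b_m$, and each $b_i$ lies in $\omega(L)$.

We check the hypotheses of Theorem~\ref{th:real} for $\omega=\omega(L^k)$. Condition~1 holds because $m\leqslant c$. Condition~2 holds once $k\geqslant\lfloor c/2\rfloor+1$.

Every member of $\mu(L^k)$ is a least common multiple of members of $\mu(L)$, and hence of a subset of the generating set. Thus $N=|\mu(L^k)|\leqslant2^{\beta c}$. Let $d$ be as in Condition~3, and let $u$ be the number of its prime divisors. Then $c^u\leqslant(c\,2^{\beta c})^4$, so
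$$
u\leqslant 4+\frac{4\beta c\log2}{\log c}.
$$
The number $bd$ is a product of $m+u$ pairwise coprime members of $\omega(L)$. Hence it lies in $\omega(L^k)$ when $k\geqslant m+u$. Since $\varpi(c)=O(c/\log c)$, the lemma follows.
\end{proof}

\begin{lemma}\label{l:alt}
Let $L=A_n$ with $n$ large, and let $t=t(L)$. Then $c(L)=t+O(t/\log t)$, and $\mu(L)$ is generated by a set of size $O(t)$.
\end{lemma}

\begin{proof}
The prime number theorem with error term gives
$$
\varpi(x)=\frac{x}{\log n}+O\Bigl(\frac{n}{\log^2n}\Bigr)
$$
uniformly for $2\leqslant x\leqslant n$. The primes in $(n/2,n]$ are pairwise nonadjacent, so
$$
t\geqslant \frac{n}{2\log n}-O\Bigl(\frac{n}{\log^2n}\Bigr).
$$
The prime powers not exceeding $n$ generate $\mu(L)$, and their number is $O(n/\log n)=O(t)$.

Let $p_1<p_2<\dots$ be the primes not exceeding $n$. The first estimate gives $p_i=i\log n+O(n/\log n)$. So there is an integer $h\leqslant\varpi(n)$ such that $h=n/\log n+O(n/\log^2n)$ and $p_i+p_{h-i}\leqslant n$ for $1\leqslant i<h$. For $1<i<h/2$, the primes $p_i$ and $p_{h-i}$ are odd and distinct, so $p_ip_{h-i}\in\omega(L)$. These products involve all but $O(n/\log^2n)$ primes from $\pi(L)$.

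For each prime $r$ that is left over or is at most $\sqrt n$, add the element order $(\exp(L))_r$. A prime greater than $\sqrt n$ divides $\exp(L)$ at most once, so the chosen orders have least common multiple $\exp(L)$. Therefore,
$$
t\leqslant c(L)\leqslant\frac{n}{2\log n}+O\Bigl(\frac{n}{\log^2n}\Bigr),
$$
and the lemma follows.
\end{proof}

\begin{lemma}\label{l:class}
Let $L$ be a classical group as in Lemma~\ref{l:list}, and let $t=t(L)$. Then $c(L)=t+O(1)$, and $\mu(L)$ is generated by a set of size $O(t)$.
\end{lemma}

\begin{proof}
Clearly $\mu(L)\subseteq\Lambda$. By Item~1 of Lemma~\ref{l:list}, the set $\mu(L)$ is generated by at most $2n$ binomials, $O(\log n)$ powers of $p$, and $O(n)$ further numbers. Their total number is $O(t)$ by Lemma~\ref{l:t}.

By all three items of Lemma~\ref{l:list}, $\exp(L)$ is the least common multiple of $(\exp(L))_p$, of $O(1)$ other element orders, and of the binomials of size at most $n-2$. We now group these binomials in pairs. By Item~3, the least common multiple of each pair is an element order.

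If $L$ is linear or unitary, pair the binomial of size $i$ with that of size $n-2-i$. This gives $c(L)\leqslant n/2+O(1)$.

Let $L$ be symplectic or orthogonal. For even $i$, an odd prime power dividing $q^i-1$ divides one of the numbers $q^{i/2}\pm1$. So, after adding the element order $(\exp(L))_2$, we may discard all binomials $q^i-1$ with even $i$. Pair $q^i+1$ with $q^{n-2-i}+1$. For odd $i$, pair $q^i-1$ with $q^{n_0-i}-1$, where $n_0$ is the even number among $n-2$ and $n-3$. Only $O(1)$ binomials remain unpaired, so $c(L)\leqslant n/2+n/4+O(1)$.

In both cases, Lemma~\ref{l:t} and the inequality $t\leqslant c(L)$ complete the proof.
\end{proof}

Lemmas~\ref{l:half}--\ref{l:class} prove Item~2 of Theorem~\ref{th:powers} for alternating groups of large degree and classical groups of large rank. Apart from finitely many groups, every other nonabelian simple group $L$ is of Lie type and has bounded rank.

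In such a group, every element of order prime to the characteristic $p$ lies in a maximal torus. The tori are abelian and form a bounded number of conjugacy classes. Their exponents and $(\exp(L))_p$ are element orders with least common multiple $\exp(L)$, so $c(L)$ is bounded. Enlarging $C$, we ensure that the inequality in Item~2 forces $k\geqslant c(L)$ for all these remaining groups. This proves Item~2.

It remains to prove the last assertion of the theorem. Put $n=4k-3$, and let $k$ be so large that $n\geqslant13$ and $\varpi(n)+1\leqslant k$. By Lemma~\ref{l:linear}, there is an integer $M\geqslant n$, depending only on $k$, such that
$$
M\geqslant\bigl(k\,|\mu(L_n(q)^k)|\bigr)^4
$$
for all primes $q\equiv1\pmod n$. By Dirichlet's theorem, there are infinitely many primes $q\equiv1\pmod{M!}$. Take one of them and put $L=L_n(q)$. Then $t(L)=2k-1$ by Lemma~\ref{l:t}. By Item~1, no smaller power than $L^k$ is isospectral to a solvable group.

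By Lemma~\ref{l:linear}, the following $2k-1$ numbers lie in $\omega(L)$:
\begin{gather*}
e_{2k-1}=q(q^{2k-1}-1),\qquad e_i=q^i-1\quad(2k\leqslant i\leqslant n-2),\\
e_{n-1}=\frac{q^{n-1}-1}{n},\qquad e_n=\frac{q^n-1}{n(q-1)}.
\end{gather*}
We claim that their least common multiple $e$ equals $\exp(L)$. By the same lemma, it suffices to show that $q^j-1$ divides $e$ for $1\leqslant j\leqslant n-2$. If $j\neq2k-2$, then $j$ has a multiple in the interval $[2k-1,n-2]$, and we are done.

Let $j=2k-2=(n-1)/2$, and let $r$ be a prime. If $r$ does not divide $n$, then $(q^j-1)_r$ divides $e_{n-1}$. If $r$ divides $n$, then $r$ divides $q-1$ but not $j$, so $(q^j-1)_r=(q-1)_r$ divides $e_{2k-1}$. The claim follows.

For every $r\in\pi(L)$, choose an index $i(r)$ with $(e_{i(r)})_r=(\exp(L))_r$. If $n<r\leqslant M$, then $(q^j-1)_r=(q-1)_r$ for all $j\leqslant n$, so we may and do take $i(r)=2k-1$. Put
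$$
e_i'=\prod_{i(r)=i}(\exp(L))_r.
$$
These are $2k-1$ pairwise coprime members of $\omega(L)$ with product $\exp(L)$. At most $\varpi(n)+1\leqslant k$ of them have a prime divisor not exceeding $M$. Let $b_1,\dots,b_k$ be $k$ of the numbers $e_i'$ that include all of these, and let $a$ be the product of the other $k-1$.

Then $b_1\cdots b_k$ and all $ab_i$ lie in $\omega(L^k)$, and every prime divisor of $a$ exceeds $M$. By Theorem~\ref{th:real}, the group $L^k$ is isospectral to a metabelian group. The proof of Theorem~\ref{th:powers} is complete.

\end{document}
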